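\documentclass[11pt]{article}
\usepackage{amsfonts}
\usepackage{amsmath}

\title{Ulam Rigidity for Centroaffine Curves and Polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}

\def\startproof{{\bf {\medskip}{\noindent}Proof: }}
\def\endproof{$\spadesuit$ \newline}

\def\C{\mathbf{C}}
\def\HH{\mathbf{H}}
\def\R{\mathbf{R}}
\def\re{\operatorname{Re}}
\def\im{\operatorname{Im}}

\begin{document}
\maketitle

\begin{abstract}
Self-B\"acklund curves and polygons are the centroaffine
counterparts of the bodies in Ulam's floating body problem.
I determine all the rotation numbers for which every simple
self-B\"acklund curve is an ellipse, and all the pairs $(n,k)$
for which every simple self-B\"acklund $(n,k)$-gon is affinely
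regular. The proof treats the B\"acklund transformation as a
translation on the level sets of an integrable system, and
gives sharp bounds on the size of the translation.
\end{abstract}

\section{Introduction}

Let $[\cdot,\cdot]$ be the determinant on $\R^2$.
A {\it centroaffine curve\/} is a smooth map $\gamma:\R \to \R^2$ with
$$\gamma(t+\pi)=-\gamma(t), \hskip 30pt [\gamma(t),\gamma'(t)]=1.$$
Throughout, I require that $\gamma$ goes once around the origin
as $t$ runs over $[0,2\pi]$. Thus $\gamma$ is a simple, symmetric,
star-shaped curve, traversed according to Kepler's law of areas.
The curve is {\it self-B\"acklund\/}, with {\it rotation number\/}
$\alpha \in (0,\pi)$, if
$$[\gamma(t),\gamma(t+\alpha)]=c$$
for some constant $c$. This says that the chords subtending sectors
of area $\alpha/2$ all cut off the same signed area.
A central ellipse has this property for every $\alpha$.
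Call $\alpha$ {\it rigid\/} if there is no other example, and
{\it flexible\/} otherwise.

There is a discrete version. For $2 \leq k \leq n-2$, a
{\it self-B\"acklund $(n,k)$-gon\/} is a $2n$-gon $\{P_j\}$,
going once around the origin, with
$$P_{j+n}=-P_j, \hskip 25pt [P_j,P_{j+1}]=1,
\hskip 25pt [P_j,P_{j+k}]=c.$$
I use the word {\it regular\/} for linear images of the regular
$2n$-gon. Call $(n,k)$ {\it rigid\/} if every example is regular,
and {\it flexible\/} otherwise.

Bialy, Bor, and Tabachnikov \cite{BBT} introduced these objects
as a centroaffine version of Ulam's Problem 19 in the Scottish Book
\cite{ULAM}, which asks whether a body that floats in every position
must be round. For a planar floating body, all boundary arcs of a
certain length have chords of the same length \cite{AUE}.
Auerbach \cite{AUE} and Wegner \cite{WEG} found non-circular examples.
There are no convex ones when the arc is $1/3$ or $1/4$ of the
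perimeter \cite{BMO}, \cite{TAB1}, or $1/6$ of it \cite{AKZ}.
Problems 2 and 3 of \cite{TAB1} ask for the complete list of
flexible parameters, for Euclidean curves and polygons respectively.
Here is the centroaffine form of these questions.

\begin{problem}[Centroaffine Ulam Problem]
\label{prob}
Which rotation numbers $\alpha$, and which pairs $(n,k)$, are rigid?
\end{problem}

The closest earlier work is \cite{BBT} itself. It shows that
$\pi/3$ and $\pi/4$ are rigid and that $\pi/2$ is flexible.
For $\alpha \neq \pi/2$ it shows that the ellipse has a nontrivial
infinitesimal deformation exactly when
$\tan r\alpha=r\tan\alpha$ for some integer $r \geq 4$, and it uses
the Lam\'e equation to build families of examples branching off
at these values. For polygons it proves rigidity when $k=2$,
when $k=3$ and $n$ is odd, when $n=2k+1$, and when $n=3k$.
The known flexible pairs are those with $n$ even and $k$ odd,
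and those with $n=2k \geq 6$. The first order problem for polygons
leads to a trigonometric equation solved in \cite{CC}.
I know of no other cases of global rigidity.

I will give a complete answer to Problem \ref{prob}.
Nothing changes if we replace $\alpha$ by $\pi-\alpha$ or $k$ by $n-k$,
and the middle values are known, so we may take
$\alpha<\pi/2$ and $k<n/2$.

\begin{theorem}[Main]
\label{main}
A number $\alpha \in (0,\pi/2)$ is flexible if and only if there is
an integer $r>\pi/\alpha$ such that
\begin{equation}
\label{crit1}
0<r\cot r\alpha<\cot\alpha.
\end{equation}
\end{theorem}

\begin{theorem}[Polygons]
\label{poly}
A pair $(n,k)$ with $2 \leq k<n/2$ is flexible if and only if
either $n$ is even and $k$ is odd, or there is an integer
$r \in (n/k,n/2)$ such that
\begin{equation}
\label{crit2}
0<\tan\frac{\pi r}{n}\,\tan\frac{\pi k}{n}\,\cot\frac{\pi rk}{n}
<\tan\frac{\pi}{n}.
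\end{equation}
\end{theorem}

Neither theorem assumes convexity or closeness to an ellipse.
The numbers $[P_i,P_j]$ form a Coxeter frieze with positive entries,
so Theorem \ref{poly} also says when one constant row in such a
frieze forces all the rows to be constant.
The criteria have the following consequences.

\begin{corollary}
\label{cor}
\leavevmode
\begin{enumerate}
\item The smallest rigid rotation number is $\pi/14$.
\item For $N \geq 3$, the number $\pi/N$ is rigid if and only if
$$N \in \{3,4,5,6,7,8,10,12,14\}.$$
\item The rigid numbers form a closed subset of $(0,\pi/2)$
of measure $0$ and Hausdorff dimension $1$.
\item Outside the two known families, the smallest $n$ in a flexible
pair is $17$, and $(17,5)$ is such a pair. For each $k \geq 4$,
the pair $(n,k)$ is flexible for all large $n$.
\end{enumerate}
\end{corollary}

The rigidity half of the Main Theorem comes from a statement about spectra.
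A centroaffine curve satisfies an equation $\gamma''=u\gamma$
with $u$ of period $\pi$.

\begin{theorem}[Open Gap]
\label{gap}
Let $\gamma$ be a self-B\"acklund curve with rotation number
$\alpha<\pi/2$ which is not an ellipse. Then for some $r>\pi/\alpha$
satisfying Equation \ref{crit1}, the $r$th spectral gap of
$-d^2/dt^2+u$ is open.
\end{theorem}

I took the strategy from Schwartz's proof of pentagram rigidity for
centrally symmetric octagons \cite{SCH}. He shows that his map is a
translation in the flat coordinates of an integrable system.
He then traps one component of the translation strictly between two
bounds, on every relevant level set, and concludes that a
generic orbit drifts out of the convex region.
Here the same plan shows that the B\"acklund transformation drifts by
the wrong amount to carry a curve to a shifted copy of itself.
Schwartz gets his bounds from the geometry of $2$-dimensional
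level sets. Our level sets can have any dimension, including infinity,
and the bounds come from the maximum principle.
The argument needs a self-adjoint spectral problem, so it does not
settle the Euclidean questions.

The plan of the paper is this. In \S \ref{ideas} I explain the ideas and
divide the proof into $4$ steps. Each of \S \ref{phase} -- \S \ref{arith}
deals with one step.

\section{The Main Ideas}
\label{ideas}

\subsection{Integrability and Drift}

This subsection is motivation. The proofs do not depend on it.

Two centroaffine curves $\gamma$ and $\delta$ are
{\it B\"acklund transforms\/} of each other if $[\gamma(t),\delta(t)]$
is a nonzero constant. Their Hill operators are then related by a
Darboux transformation and have the same spectrum $\Sigma$.
See \cite{TAB2}, and see \cite{AFT} for polygons.
The operators with spectrum $\Sigma$ form a torus,
with one circle for each open gap. Shifting $t$ by $\alpha$ turns the
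$r$th circle through the angle $2r\alpha$.
The Darboux transformation is also a translation of the torus
(compare \cite{EK}). Say that it turns the $r$th circle through
$2\theta_r$. For a self-B\"acklund curve the two translations
agree, and so
\begin{equation}
\label{drift}
\theta_r \equiv r\alpha \pmod \pi
\end{equation}
at every open gap. I call $\theta_r$ the {\it drift\/}.

The drifts turn out to be the boundary values of a single harmonic
function of the spectral parameter. The fact that the curve closes up
fixes the value of this function at one interior point. Comparing with
the corresponding function for an ellipse, we find a gap at which
$$\arctan(r\tan\alpha)<\theta_r<\pi/2.$$
Together with Equation \ref{drift}, this is Equation \ref{crit1}.

\subsection{A Common Notation}

For curves set $d=0$. For polygons set $d=\pi/n$ and $\alpha=kd$.
In both cases $0 \leq d<\alpha<\pi/2$. Define
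$$T(x)=x \quad (d=0), \hskip 40pt
T(x)=\frac{\tan dx}{\tan d} \quad (d>0).$$
When $d=0$ we read $\pi/2d$ as $\infty$.
Call a positive integer $r<\pi/2d$ {\it admissible\/} if
\begin{equation}
\label{adm}
r\alpha=j\pi+\beta, \hskip 15pt j \in \{1,2,3,...\}, \hskip 15pt
\arctan(T(r)\tan\alpha)<\beta<\pi/2.
\end{equation}
These are exactly the integers $r$ in Theorems \ref{main} and \ref{poly}.

When $n$ is even, we can multiply the even vertices of a regular
polygon by $\lambda>0$ and the odd ones by $1/\lambda$.
Call the result {\it alternating\/}. For $\lambda \neq 1$ it is not
regular. The operation preserves $[P_j,P_{j+k}]$ when $k$ is odd, and
multiplies it alternately by $\lambda^{2}$ and $\lambda^{-2}$ when $k$ is even.
So a non-regular alternating polygon is self-B\"acklund exactly when $k$
is odd. Call a self-B\"acklund curve or polygon {\it exotic\/} if it is
not an ellipse, not regular, and not alternating.
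Theorems \ref{main} and \ref{poly} now say the same thing:
{\it An exotic example exists if and only if an admissible integer exists.}

\subsection{Two Facts about Harmonic Functions}

Let $\HH$ be the open upper half plane. By the {\it maximum principle\/}
I mean the following standard statement \cite[\S 3.6]{RAN}.
Let $U$ be subharmonic and bounded above on a plane domain whose
complement contains an interval. If $\limsup U \leq 0$ at all but
finitely many finite boundary points, then $U \leq 0$.

\begin{lemma}[Flux]
Let $f$ be holomorphic and non-constant on $\HH$. Suppose that $\re f$
has a constant boundary value along an open interval $J \subset \R$, and
that $\im f \to 0$ along $J$ at both of its ends. Then
$\partial(\re f)/\partial y$ takes both signs on $J$.
\end{lemma}

\startproof
By Schwarz reflection $f$ extends across $J$. The function $\im f$ is
not constant on $J$ and has the same limit at both ends. Hence
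$\partial(\im f)/\partial x=-\partial(\re f)/\partial y$ takes both signs.
\endproof

\subsection{Proof of the Main Theorem: Outline}
\label{outline}

{\bf Step 1, The Phase Functions:\/}
In \S \ref{phase} we attach the following data to an exotic example.
First, there are numbers $0 \leq p \leq E<z_1$, with $p=0$ for curves
and $p>0$ for polygons. Second, there is a set
$$\Sigma=[E,\infty)-\bigcup_{r \in S}G_r.$$
Here $S$ is a {\it nonempty\/} set of integers in $(1,\pi/2d)$.
The {\it gaps\/} $G_r$ are nonempty bounded open intervals, listed from left to
right. Their closures are disjoint, lie in $(z_1,\infty)$, and accumulate
at most at $\infty$. Third, there are holomorphic functions $\kappa$
and $\theta$ on $\HH$ which extend continuously to $\R-\{0,p\}$ and
are real on $\Sigma-\{p\}$.

\begin{lemma}[Phase]
The data can be chosen with the following properties.
\begin{itemize}
\item[\rm P1.] $\kappa(z_1)=1$ and $\theta(z_1)=\alpha$.
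\item[\rm P2.] $0<\re\kappa<\pi/2d$ on $\HH$. On $G_r$ we have
$\re\kappa=r$ and $\im\kappa>0$.
\item[\rm P3.] On $(-\infty,E)$ we have $\re\kappa=0$, except that for
polygons $\re\kappa=n/2$ on $(-\infty,0)$. On $(-\infty,E)$ we also have
$T(\kappa)=iv$, where $v$ decreases strictly and continuously from
$+\infty$ to $0$.
\item[\rm P4.] $\re\theta$ is bounded on $\HH$. It equals $\pi/2$ on
$(-\infty,p)$, and it is identically $0$ or identically $\pi$ on $(p,E)$.
Also $\im\theta \to 0$ as $z \to -\infty$ along $\R$.
\item[\rm P5.] On $G_r$ the function $\re\theta$ equals a constant
$\theta_r$ which satisfies Equation \ref{drift}.
If $S$ is infinite then $\theta_r \to \pi/2$.
\end{itemize}
\end{lemma}

\noindent
{\bf Step 2, Trapping the Drift:\/}
In \S \ref{trap} we deduce from P1 -- P5 that
$0<\theta_r<\pi/2$ and $r\alpha>\pi$ for every $r \in S$, and that
$\theta_r>\arctan(T(r)\tan\alpha)$ for some $r \in S$.
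By Equation \ref{drift}, this last $r$ is admissible. This proves
Theorem \ref{gap} and the rigidity half of
Theorems \ref{main} and \ref{poly}.
\newline
\newline
{\bf Step 3, The Examples:\/}
In \S \ref{examples} we build an exotic example from any admissible
integer. So the bounds in Step 2 are sharp, and
Theorems \ref{main} and \ref{poly} follow.
\newline
\newline
{\bf Step 4, Arithmetic:\/}
In \S \ref{arith} we prove Corollary \ref{cor}.

\section{The Phase Functions}
\label{phase}

\subsection{Overview}

This section proves the Phase Lemma, first for curves and then for
polygons. In each case the self-B\"acklund property gives a linear map
$B$ of the solution space of a periodic spectral problem, and $B$
commutes with the monodromy. The function $\kappa$ is the usual
quasi-momentum \cite{MO}. The function $\theta$ records the
eigenvalue of $B$. We write both as averages involving the Weyl function,
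as Johnson and Moser \cite{JM} do for $\kappa$.
The symbol $\langle\cdot\rangle$ means the average over a period.
Logarithms and square roots are the principal ones.

\subsection{Facts about Hill's Equation}
\label{hill}

Let $L=-d^2/dt^2+V$, with $V$ smooth, real, and $\pi$-periodic.
We use these classical facts about $L\psi=z\psi$.
See \cite{MW}, \cite{MO}, \cite{JM}.

\begin{enumerate}
\item The spectrum $\Sigma$ is a ray $[E,\infty)$ with a sequence of gaps
$G_1,G_2,...$ removed. Some gaps may be empty. If all are empty then
$V$ is constant. This is Borg's Theorem.

\item For $z \notin \Sigma$ there is a solution $\psi$, unique up to scale,
which decays at $+\infty$. For $z \in \HH$ the function $m=\psi'/\psi$ is
$\pi$-periodic in $t$, holomorphic in $z$, and has $\im m>0$. For $z<E$
the solution has no zeros. The line spanned by $\psi$ extends
continuously from $\HH$ to $\HH \cup \R$.

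\item The function $\kappa=-i\langle m\rangle$ extends continuously to
$\HH \cup \R$, and $\psi(t+\pi)=e^{i\pi\kappa}\psi(t)$.
It is real and strictly increasing on each interval of $\Sigma$, and
$\im\kappa>0$ elsewhere. On $G_r$ we have $\re\kappa=r$.
On $(-\infty,E)$ we have $\kappa=iv$, with $v$ strictly decreasing from
$+\infty$ to $0$.

\item Suppose that at some real $z$ every nonzero real solution has
$\psi(t+\pi)=-\psi(t)$ and one zero in $[0,\pi)$. Then $G_1$ is empty,
$z$ is interior to $\Sigma$, and $\kappa(z)=1$.
\end{enumerate}

\subsection{The Phase Lemma for Curves}
\label{curves}

Since $\gamma$ goes once around the origin, $c>0$. The self-B\"acklund
condition says that
\begin{equation}
\label{back}
\gamma(t+\alpha)=c\,(\gamma'(t)+w(t)\gamma(t))
\end{equation}
for a $\pi$-periodic function $w$. The right side must have Wronskian $1$,
and this gives $c^2(w^2-w'-u)=1$. Put $z_1=1/c^2$ and $A=d/dt+w$. Define
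$$L=A^*A=-d^2/dt^2+V, \hskip 30pt V=w^2-w'=u+z_1.$$
Then $L \geq 0$, so $E \geq 0=p$. Also $L\gamma=z_1\gamma$.
By Fact 4, $G_1$ is empty and $\kappa(z_1)=1$. If all the gaps were empty
then $u$ would be constant and $\gamma$ would be an ellipse. So the
set $S$ of indices of nonempty gaps is nonempty.
Facts 2 and 3 give P2 and P3.

The operator $A$ takes solutions of $A^*A\psi=z\psi$ to solutions of
$AA^*\psi=z\psi$, and multiplies Wronskians by $z$.
Applying this to $\gamma$ and using Equation \ref{back}, we see that the
potential of $AA^*$ is $V(t+\alpha)$. Hence
$$(B\psi)(t)=(A\psi)(t-\alpha)$$
is a linear map from the solution space of $L\psi=z\psi$ to itself.
It has determinant $z$ and commutes with the shift by $\pi$.
At $z_1$ it is $\sqrt{z_1}$ times the identity.

The solution $\psi$ of Fact 2 is therefore an eigenvector: $B\psi=\chi\psi$.
The eigenvalue $\chi$ is continuous on $\HH \cup \R$ and nonzero for
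$z \neq 0$. Written out, the eigenvector equation is
\begin{equation}
\label{eig}
m(t)+w(t)=\chi\,\frac{\psi(t+\alpha)}{\psi(t)}.
\end{equation}
For $z \in \HH$ the expression
$\log(m(t)+w(t))-\int_t^{t+\alpha}m$ is a logarithm of $\chi$ which is
continuous in $t$. So it equals its own average. This gives
\begin{equation}
\label{theta}
\chi=\sqrt z\;e^{i(\theta-\alpha\kappa)}, \hskip 15pt {\rm where} \hskip 15pt
\theta=-i\Big\langle\log\frac{m+w}{\sqrt z}\Big\rangle.
\end{equation}
The first formula shows that $\theta$ extends continuously to $\R-\{0\}$.
The second shows that
\begin{equation}
\label{arg}
\re\theta=\langle\arg(m+w)\rangle-\tfrac12\arg z, \hskip 30pt
0<\arg(m+w)<\pi.
\end{equation}
In particular $\re\theta$ is bounded.

At points of $\Sigma$ where $\kappa$ is not an integer, $\psi$ and
$\overline\psi$ are independent eigenvectors of $B$, so $|\chi|^2=z$.
By continuity $\theta$ is real on $\Sigma-\{0\}$.
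At $z_1$ Equation \ref{theta} gives $\theta \equiv \alpha$ mod $2\pi$, and
Equation \ref{arg} gives $\theta \in [0,\pi]$. This proves P1.

Now take $z<E$ with $z \neq 0$. By Equation \ref{eig}, the function $m+w$
has the sign of $\chi$ for all $t$. This sign is constant on $(-\infty,0)$
and on $(0,E)$. The real periodic function $m$ has negative average and
satisfies $m'+m^2=V-z$. When $z<\min V$ it can cross $0$ only upwards, so
it is negative. Evaluating the equation at the extreme points of $m$, we get
$m=-\sqrt{|z|}+o(1)$ uniformly in $t$ as $z \to -\infty$.
Hence $m+w<0$ for all $z<0$, and $\im\theta \to 0$ as $z \to -\infty$.
Equation \ref{arg} now gives P4.

On $G_r$ the eigenvalue $\chi$ is real. So $\re\theta-r\alpha$ is a
constant multiple of $\pi$ there, which is Equation \ref{drift}.
By Equation \ref{arg} and bounded convergence, $\theta_r/\pi$ is the
fraction of a period on which $m+w<0$. Write $m+w=\sqrt z\cot\eta$.
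The equation for $m$ becomes
$$\eta'=\sqrt z-w\sin 2\eta.$$
Over a period $\eta$ advances by a multiple of $\pi$, with speed
$\sqrt z+O(1)$. So the fraction tends to $1/2$ as $z \to +\infty$.
This proves P5.

\subsection{The Phase Lemma for Polygons}

We have $[P_i,P_j]>0$ whenever $0<j-i<n$. Hence
$$P_{j+1}=a_jP_j-P_{j-1}, \hskip 30pt P_{j+k}=c\,(P_{j+1}-g_jP_j),$$
where $a_j=[P_{j-1},P_{j+1}]$ and $g_j=[P_{j+1},P_{j+k}]/c$ are positive
and $n$-periodic. The condition $[P_{j+k},P_{j+k+1}]=1$ reads
\begin{equation}
\label{factor}
a_{j+1}=g_{j+1}+p/g_j, \hskip 30pt p=1-1/c^2.
\end{equation}
Here $p>0$, because $[P_j,P_{j+k+1}]=cp/g_j$. Our spectral problem is
\begin{equation}
\label{disc}
\psi_{j+1}-a_j\psi_j+z\psi_{j-1}=0.
\end{equation}
The polygon solves it at $z_1=1$.
\newline
\newline
{\bf The Spectrum:\/}
The substitution $\psi_j=z^{j/2}u_j/\sqrt{a_j}$ turns
Equation \ref{disc} into $Ju=xu$, where $x=z^{-1/2}$ and $J$ is the
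periodic Jacobi matrix with zero diagonal and off-diagonal entries
$(a_ja_{j+1})^{-1/2}$. We use the Floquet theory of such matrices
\cite[Chapters 2, 5, 7, 8]{TES}, which runs parallel to \S \ref{hill}.
The spectrum of $J$ is symmetric about $0$ and has $n-1$ possibly empty
gaps, which we number from the top. The point $0$ is interior to it,
because at $x=0$ the monodromy has trace $0$ for odd $n$ and is
$\pm I$ for even $n$.
Let $\Sigma$ be the set of $z>0$ such that $z^{-1/2}$ is in the spectrum.
This is a ray $[E,\infty)$ with gaps $G_r$, $1 \leq r<n/2$, removed.

At $z=p$ the rule $\psi_{j+1}=g_j\psi_j$ gives a positive solution.
So $p^{-1/2}$ is an upper bound for the spectrum of $J$, and $p \leq E$.
At $z=1$ every nonzero real solution is antiperiodic with one sign change
per period. So $G_1$ is empty and has collapsed to $z_1$.
If all the gaps are empty then, by the discrete form of Borg's Theorem,
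$a_ja_{j+1}$ is constant. For odd $n$ this makes $a_j$ constant. For even $n$
it makes $a_j$ constant after an alternating rescaling of the vertices.
A polygon with constant $a_j$ is regular. Since our polygon is exotic,
$S$ is nonempty.

Let $\psi$ correspond to the solution $u$ which decays at $+\infty$, and put
$m_j=\psi_{j+1}/\psi_j$. Let $\mu_j$ be the spectral measure of the
restriction of $J$ to the indices greater than $j$. This is an even
probability measure on $[-E^{-1/2},E^{-1/2}]$, and the resolvent formula for
$u_{j+1}/u_j$ becomes
$$m_j=\frac{1}{a_{j+1}}\int\frac{z\,d\mu_j(s)}{1-s^2z}.$$
So $m_j$ is holomorphic off $[E,\infty)$, has positive imaginary part on
$\HH$, and has the sign of $z$ on $(-\infty,E)$. Define
$$\kappa=-\frac id\Big\langle\log\frac{m_j}{\sqrt z}\Big\rangle,
\hskip 20pt {\rm so\ that} \hskip 20pt u_{j+n}=e^{i\pi\kappa}u_j.$$
This is the quasi-momentum of $J$. It and the line spanned by $\psi$ extend
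continuously to $\R-\{0\}$. On $\Sigma$ it is real and increases from $0$
towards $n/2$, with $\kappa(z_1)=1$. On $G_r$ we have $\re\kappa=r$ and
$\im\kappa>0$. The signs of the $m_j$ give $\re\kappa=0$ on $(0,E)$ and
$\re\kappa=n/2$ on $(-\infty,0)$. The maximum principle now gives P2.

The Lyapunov exponent $\ell=d\,\im\kappa$ vanishes on the spectrum of $J$.
By the Thouless formula it equals $\int\log|x-s|\,d\nu(s)$ plus a constant,
where $\nu$ is a probability measure on this spectrum. So $\ell$ increases
from $0$ to $\infty$ as $z$ runs over $(-\infty,0)$, and decreases from
$\infty$ to $0$ as $z$ runs over $(0,E)$. On these two intervals
$\tan d\kappa$ equals $i\coth\ell$ and $i\tanh\ell$ respectively.
This proves P3.
\newline
\newline
{\bf The Map B:\/}
Given any solution of Equation \ref{disc}, put
$\phi_j=\psi_{j+1}-g_j\psi_j$. Equation \ref{factor} gives
$$\phi_{j+1}=(p/g_j)\psi_{j+1}-z\psi_j, \hskip 25pt
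\phi_{j+1}-(g_{j-1}+p/g_j)\phi_j+z\phi_{j-1}=0.$$
Taking $\psi=P$, we see that $g_{j-1}+p/g_j=a_{j+k}$. Hence
$(B\psi)_j=\phi_{j-k}$ maps the solution space to itself and commutes with
the shift by $n$. The map $(\psi_j,\psi_{j+1}) \to (\phi_j,\phi_{j+1})$ has
determinant $z-p$, and each step of Equation \ref{disc} has determinant $z$.
So $\det B=(z-p)z^{-k}$. At $z_1$ the map $B$ is $1/c=\sqrt{1-p}$ times
the identity.

The eigenvalue $\chi$ of $B$ on our distinguished solution satisfies
\begin{equation}
\label{eig2}
m_j-g_j=\chi\,m_jm_{j+1} \cdots m_{j+k-1}.
\end{equation}
For each $j$, the function $\log(m_j-g_j)-\sum_{i=0}^{k-1}\log m_{j+i}$ is a
holomorphic logarithm of $\chi$ on $\HH$. Its imaginary part on the negative
axis is $(1-k)\pi$, so it does not depend on $j$. Averaging, we get
$$\chi=\sqrt{z-p}\;z^{-k/2}\,e^{i(\theta-\alpha\kappa)},
\hskip 15pt {\rm where} \hskip 15pt
\theta=-i\Big\langle\log\frac{m_j-g_j}{\sqrt{z-p}}\Big\rangle.$$
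Now we repeat the reasoning of \S \ref{curves}. The function $\theta$
extends continuously to $\R-\{0,p\}$ and has bounded real part. It is real
on $\Sigma-\{p\}$ because $|\chi|^2=\det B$ there. The value of $B$ at $z_1$
gives P1. The reality of $\chi$ on the gaps gives P5, the set $S$ being finite.

It remains to check P4. The number $m_j-g_j$ is negative for $z \leq 0$.
By Equation \ref{eig2} it is nonzero on $(0,p)$, and on $(p,E)$ it has the
sign of $\chi$. This gives the values of $\re\theta$.
For $z<0$, Equation \ref{disc} says that
$$\frac{|m_{j-1}m_j|}{|z|}=\frac{|m_j|}{a_j+|m_j|}<1.$$
The product of the left sides over a period is $e^{-2n\ell}$, which tends to
$1$ as $z \to -\infty$. So every $|m_j|$ tends to $\infty$. Therefore
$\im\theta=\ell+o(1) \to 0$. The proof of the Phase Lemma is complete.

\section{Trapping the Drift}
\label{trap}

\subsection{Overview}

This section is Step 2. It uses only the data listed in Step 1, so it
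covers curves and polygons together. Define the domain
$$\Omega=\C-(-\infty,E]-\bigcup_{r \in S}\overline{G_r}.$$
Note that $z_1 \in \Omega$. If $f$ is holomorphic on $\HH$ and has
continuous real boundary values on the interior of $\Sigma$, then $\re f$
extends by reflection to a harmonic function on $\Omega$.
We apply the maximum principle to three functions of this kind.

\subsection{The Upper Bound}

\begin{lemma}
\label{upper}
We have $p<E$ and $\re\theta=0$ on $(p,E)$. Moreover
$0<\theta_r<\pi/2$ for all $r \in S$.
\end{lemma}

\startproof
By P4 and P5, the set of values of $\re\theta$ on
$\partial\Omega-\{0,p\}$ contains $\pi/2$ and accumulates nowhere else.
So it has a least and a greatest element, and $\re\theta$ lies between
them on $\Omega$. The function $\theta$ is not constant, since
$\theta(z_1)=\alpha \neq \pi/2$. It is real at both ends of $G_r$.
By the Flux Lemma, $\re\theta$ takes values on both sides of $\theta_r$.
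Hence no $\theta_r$ is the least or the greatest element.

The least element is at most $\alpha$, so it is not $\pi/2$ either.
It can only be the value on $(p,E)$. So this interval is nonempty and the
value is $0$. The only remaining candidate for the greatest element is $\pi/2$.
\endproof

\subsection{The Low Gaps are Closed}

\begin{lemma}
\label{low}
We have $r\alpha>\pi$ for all $r \in S$.
\end{lemma}

\startproof
Let $U=\re(\theta-\alpha\kappa)$. This function is bounded above, by P2 and P4.
Let $I=(-\infty,0)$ for curves and $I=(0,p)$ for polygons.
Then $U=\pi/2$ on $I$ and $U=0$ on $(p,E)$. For polygons,
$U=(1-k)\pi/2<0$ on $(-\infty,0)$. On $G_r$ the value $\theta_r-r\alpha$
is a multiple of $\pi$ and is less than $\pi/2$. Thus $U \leq 0$ on
$\partial\Omega-\overline I$.

We claim that $\{z \in \HH: U(z)>0\}$ is connected. One component of this set
borders all of $I$. Suppose $W$ is a different one. The function equal to $U$
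on $W$ and to $0$ on $\HH-W$ extends by reflection to a bounded subharmonic
function on $\Omega$. It tends to $0$ at every point of
$\partial\Omega-\{0,p\}$, so it vanishes. This contradiction proves the claim.

Suppose that $r\alpha \leq \pi$ for some $r \in S$. Since the drifts are
positive, $U>-\pi$ on $G_r$ and on all earlier gaps. So $U=0$ on these gaps.
By the Flux Lemma, $U>0$ on a short vertical segment just above some point
$x_1 \in G_r$. By the claim, there is a simple arc in $\HH$ from a point
$x_0 \in I$ to $x_1$ along which $U>0$. The arc and its mirror image bound a
disk $D$ with $D \cap \R=(x_0,x_1)$.

The function $U$ is bounded on $D \cap \Omega$, and is non-negative at every
boundary point other than $p$. So $U \geq 0$ on $D \cap \Omega$. But
$z_1 \in D \cap \Omega$, and $U(z_1)=0$ by P1. Hence $U$ vanishes identically,
which contradicts its value on $I$.
\endproof

\subsection{The Lower Bound}

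The principal branch of $\arctan$ maps the right half plane into the strip
$0<\re<\pi/2$. Writing $\beta=\re\arctan\zeta$, we have
\begin{equation}
\label{cot}
\cot 2\beta=\frac{1-|\zeta|^2}{2\re\zeta}.
\end{equation}
At $\zeta=iv$ the boundary value of $\beta$ is $0$ if $0 \leq v<1$, and
$\pi/2$ if $v>1$.

\begin{lemma}
\label{mono}
Let $\lambda>\tan d$ and $0<r<\pi/2d$ and $y>0$. Then
$$\re\arctan(\lambda T(r+iy))>\arctan(\lambda T(r)).$$
\end{lemma}

\startproof
Put $\zeta=\lambda T(r+iy)$. For $d=0$ and $d>0$ respectively, the right side
of Equation \ref{cot} is
$$\frac{1-\lambda^2r^2-\lambda^2y^2}{2\lambda r}, \hskip 40pt
\frac{(\mu^2+1)\cos 2dr-(\mu^2-1)\cosh 2dy}{2\mu\sin 2dr}.$$
Here $\mu=\lambda/\tan d>1$. Both expressions decrease strictly for $y \geq 0$.
\endproof

\begin{lemma}[Comparison]
Some $r \in S$ has $\theta_r>\arctan(T(r)\tan\alpha)$.
\end{lemma}

\startproof
Suppose not. Let $v$ be as in P3. By Lemma \ref{upper} we have $v(p)>0$. Define
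$$\lambda=\max\big(\tan\alpha,\,1/v(p)\big), \hskip 20pt
f=\arctan(\lambda T(\kappa))-\theta, \hskip 20pt U=\re f.$$
By P2, the function $T(\kappa)$ maps $\HH$ into the right half plane.
So $f$ is holomorphic on $\HH$ and real on $\Sigma$, and $U$ is a bounded
harmonic function on $\Omega$. Here are its boundary values.
\begin{enumerate}
\item On $(-\infty,p)$ we have $\lambda v>1$. So $U=\pi/2-\pi/2=0$.
\item On $(p,E)$ we have $\re\theta=0$. So $U=\pi/2$ where $\lambda v>1$ and
$U=0$ where $\lambda v<1$.
\item On $G_r$, Lemma \ref{mono} and our assumption give
$$U>\arctan(\lambda T(r))-\theta_r \geq 0.$$
\end{enumerate}
By the maximum principle $U \geq 0$. Since $S$ is nonempty, $U$ is not
identically $0$. Hence $U>0$ throughout $\Omega$.
\newline
\newline
{\bf Case 1:\/} Suppose $\lambda=\tan\alpha$. Since $T(1)=1$, property P1 gives
$U(z_1)=0$. This is a contradiction.
\newline
\newline
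{\bf Case 2:\/} Suppose $\lambda=1/v(p)$. Then $\lambda v<1$ on $(p,E)$.
So $U$ has boundary value $0$ along all of $(-\infty,E)$. The points $0$ and $p$
are no exception, because $U$ is bounded.
At the right end of this interval $\im f \to 0$, because $E \in \Sigma$.
At the left end $\im f \to 0$, because $v \to \infty$ and $\im\theta \to 0$.
By the Flux Lemma, $U$ is negative somewhere in $\HH$. This is again a
contradiction.
\endproof

This finishes Step 2.

\section{The Examples}
\label{examples}

\subsection{Overview}

This section is Step 3. Fix an admissible $r$, with $\beta$ as in
Equation \ref{adm}, and put $\sigma=\beta/r$. Then
\begin{equation}
\label{window}
0<\sigma<\frac{\pi}{2r}, \hskip 25pt
\sigma<\alpha<\arctan\frac{\tan r\sigma}{T(r)},
\end{equation}
and $\alpha-\sigma$ is a multiple of $\pi/r$. Also $d<\pi/2r$ and $r>2$.

We use a $2$-parameter family of curves made from theta functions.
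When $d=0$ the curves we select are Lam\'e curves of the kind found in
\cite{BBT}. The work here is to follow the family from one degenerate end to the
other, so as to reach every $\alpha$ allowed by Equation \ref{window}, and to
treat polygons at the same time.

\subsection{A Family of Curves}

Identify $\R^2$ with $\C$, so that $[z,w]=\im(\overline zw)$.
Let $h>0$ and $q=e^{-2rh}$. With $Z=e^{2irx}$, define
$$\Theta(x)=\prod_{j \geq 1}(1-q^{2j-1}Z)(1-q^{2j-1}/Z),$$
$$C(x)=\cos rx\,\prod_{j \geq 1}(1+q^{2j}Z)(1+q^{2j}/Z).$$
The function $\Theta$ is positive on $\R$, has period $\pi/r$, and satisfies
$\Theta(x+2ih)=-\Theta(x)/(qZ)$. Modulo the lattice generated by $\pi/r$ and
$2ih$, it has a single simple zero, at $ih$. Also $C(x+\pi/r)=-C(x)$.
For $0<y<h$ define
$$\gamma(t)=e^{it}\,\frac{\Theta(t+b)}{\Theta(t)}, \hskip 30pt
b=\frac{\pi}{2r}+iy.$$
For real $t$, each factor of $\Theta(t+b)$ has positive real part. Hence
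$\gamma$ does not vanish and $\arg\gamma(t)-t$ is periodic. Also
$\gamma(t+\pi)=-\gamma(t)$.

\begin{lemma}
\label{const}
Let $F(s)=\im\big(e^{is}C(s+iy)\big)$ for real $s$.
If $F(s)=0$ then $[\gamma(t),\gamma(t+s)]$ is constant.
If $F'(0)=0$ then $[\gamma(t),\gamma'(t)]$ is constant.
\end{lemma}

\startproof
Since $\overline b \equiv -b$ mod $\pi/r$, we have
$$2i[\gamma(t),\gamma(t+s)]=
\frac{e^{is}\Theta(t-b)\Theta(t+s+b)-e^{-is}\Theta(t+b)\Theta(t+s-b)}
{\Theta(t)\Theta(t+s)}.$$
The right side is an elliptic function of $t$ with at most two poles. The
product formulas give $\Theta(x+ih)=2ie^{-irx}C(x-\pi/2r)$. So at $t=ih$ the
numerator equals $8ie^{-irs}C(iy)F(s)$. If $F(s)=0$ then at most one simple
pole is left, and the elliptic function is constant.

For the second statement, note that the numerator vanishes identically when
$s=0$. Differentiating at $s=0$, we express $2i[\gamma,\gamma']$ as an elliptic
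function with denominator $\Theta(t)^2$, whose numerator at $ih$ is
$8iC(iy)F'(0)$. The same argument applies.
\endproof

\subsection{The Two Ends of the Family}

On the rectangle $0 \leq s \leq \pi/2r$, $0 \leq y \leq h$, the function
$C(s+iy)$ vanishes only at the corner $(\pi/2r,0)$. Away from this corner put
$$\varphi(s)=-\arg C(s+iy), \hskip 30pt \varphi(0)=0.$$
The dependence on $(h,y)$ is suppressed. This is a bounded harmonic function of
$(s,y)$. From the product formula, it equals $0$ on the left and bottom sides,
$\pi/2$ on the right side, and $rs$ on the top side. Solving this Dirichlet
problem gives
\begin{equation}
\label{small}
\varphi(s)=\frac{rsy}{h}+\sum_{j \geq 1}\frac{\sin(j\pi y/h)}{j}\,
\frac{\sinh(j\pi s/h)}{\sinh(j\pi^2/2rh)}.
\end{equation}
On the other hand, $|q^{2j}Z^{\pm 1}| \leq q^{2j-1}$ on the rectangle. So, as
$h \to \infty$, the product formula gives
\begin{equation}
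\label{large}
\varphi(s)=\arctan(\tan rs\,\tanh ry)+O(qs),
\end{equation}
uniformly in $y \in [0,h]$.

Let $Q=\varphi(d)/d$ when $d>0$ and $Q=\varphi'(0)$ when $d=0$.

\begin{lemma}
\label{solve}
There are $0<y<h$ such that $Q=1$ and $\varphi(\sigma)=\alpha$.
\end{lemma}

\startproof
The function $Q$ is continuous in $(h,y/h) \in (0,\infty) \times [0,1]$.
It equals $0$ when $y=0$ and $r$ when $y=h$. So the set $\{Q=1\}$ separates the
top from the bottom of each rectangle $[h_1,h_2] \times [0,1]$. Hence it has a
connected subset which meets both $h=h_1$ and $h=h_2$.

Let $h \to 0$ within $\{Q=1\}$. Since $d$ and $\sigma$ are less than $\pi/2r$,
the series in Equation \ref{small} contributes $o(1)$ to $Q$ and to
$\varphi(\sigma)$. Hence $ry/h \to 1$ and $\varphi(\sigma) \to \sigma$.

Let $h \to \infty$ within $\{Q=1\}$. Equation \ref{large} gives
$\tanh ry \to 1/T(r)$, and so
$\varphi(\sigma) \to \arctan(\tan r\sigma/T(r))$.

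By Equation \ref{window}, the number $\alpha$ lies strictly between these two
limits. Take $h_1$ small and $h_2$ large, and apply the intermediate value theorem
on the connected subset.
\endproof

\subsection{The End of the Proof}

Choose $(h,y)$ as in Lemma \ref{solve}. Since
$C(\alpha+iy)=\pm C(\sigma+iy)$, we have $F(\alpha)=0$. So
$[\gamma(t),\gamma(t+\alpha)]$ is constant. Note that the meromorphic function
$\gamma$ has a pole at $ih$.
\newline
\newline
{\bf Curves:\/}
The condition $Q=1$ gives $F'(0)=0$, so
$[\gamma,\gamma']=|\gamma|^2(\arg\gamma)'$ is constant. The constant is positive
because $(\arg\gamma)'$ has average $1$. After scaling, $\gamma$ is a
self-B\"acklund curve going once around the origin. An ellipse would satisfy
$\gamma''=-\gamma$, and the pole rules this out.
\newline
\newline
{\bf Polygons:\/}
The condition $Q=1$ gives $F(d)=0$, so $[\gamma(t),\gamma(t+d)]$ is constant.
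The angle $\arg\gamma(t+d)-\arg\gamma(t)$ has average $d$, so it equals $d$
somewhere. Hence the constant is positive, and by continuity the angle always
lies in $(0,\pi)$. After scaling, $P_j=\gamma(t+jd)$ is a self-B\"acklund
$(n,k)$-gon for each real $t$. Its coefficients are $a_j=a(t+jd)$, where
$$a(t)=\frac{\gamma(t+d)+\gamma(t-d)}{\gamma(t)}.$$
For a regular or alternating polygon, $a_0a_1=4\cos^2d$. On the line
$\im t=h$ the function $\gamma$ has no zeros, and its poles are spaced by
$\pi/r>2d$. So $a$ has a pole at $t_0=ih+d$, and the identity
$$a(t)a(t+d)-1=\frac{[\gamma(t-d),\gamma(t+2d)]}{[\gamma(t),\gamma(t+d)]}$$
lets us test whether $a(t)a(t+d)$ can be constant. Suppose that it is.
Then $a$ has period $2d$, so it also has a pole at $t_0+2d=ih+3d$.
But the poles of $a$ on this line lie only at $ih \pm d$ mod $\pi/r$.
Since $0<2d<\pi/r$, this forces $4d=\pi/r$, that is $n=4r$.
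Then $\beta$ is a multiple of $\pi/4$, so $\beta=\pi/4$. However
$T(r)\tan\alpha=\tan\alpha/\tan d>1$, contradicting Equation \ref{adm}.
So $a(t)a(t+d)$ is not constant, and some real $t$ gives an exotic polygon.

This finishes Step 3, and with it the proof of Theorems \ref{main} and \ref{poly}.
\newline
\newline
{\bf Remark:\/}
The same family recovers the known case $\alpha=\pi/2$. Take $r=3$ and any
$(h,y)$ with $Q=1$. Then $F(\pi/2)=0$ because $\varphi(\pi/6)=\pi/2$.
Since $\gamma$ and $a$ have poles, we get non-elliptical curves, and non-regular
polygons for $n=2k \geq 8$. The pair $(6,3)$ has alternating examples.
The pair $(4,2)$ is rigid, since there $a_j=c$.

\section{The Arithmetic of the Criterion}
\label{arith}

This section proves the four statements of Corollary \ref{cor}.

\subsection{Small Rotation Numbers}

\begin{lemma}
\label{fourteen}
Every $\alpha<\pi/14$ is flexible.
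\end{lemma}

\startproof
Let $r$ be the largest integer with $r\alpha<3\pi/2$. Then $r \geq 21$ and
$\alpha \geq \alpha_0=3\pi/(2r+2)$. On the interval $\pi<r\alpha<3\pi/2$,
the positive function $r\cot r\alpha\tan\alpha$ has logarithmic derivative
$$\frac{2}{\sin 2\alpha}-\frac{2r}{\sin 2r\alpha}<0.$$
So it suffices to show that its value at $\alpha_0$ is less than $1$.
This value is
$$r\tan^2\alpha_0=\frac{r}{(r+1)^2}\Big((r+1)\tan\frac{3\pi}{2r+2}\Big)^2.$$
Both factors decrease with $r$. At $r=21$ we have $\tan(3\pi/44)<0.2176$, so the
product is less than $0.995$.
\endproof

Now let $\alpha=\pi/N$. An integer $r>N$ is admissible exactly when the number
$\rho=\tan r\alpha/\tan\alpha$ is finite and exceeds $r$. Since $\rho$ has period
$N$ in $r$, we need only consider $N<r<3N/2$. In this range $\rho/r$ increases
with $r$, so we need only test the largest $r$. Here are the results, with $\rho$
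rounded to one decimal place.
\begin{center}
{\small
\begin{tabular}{c|cccccccccccc}
$N$ & 3&4&5&6&7&8&9&10&11&12&13&14\\ \hline
$r$ & 4&5&7&8&10&11&13&14&16&17&19&20\\
$\rho$ & 1.0&1.0&4.2&3.0&9.1&5.8&15.6&9.5&23.7&13.9&33.4&19.2
\end{tabular}}
\end{center}
The table and Lemma \ref{fourteen} give Statements 1 and 2.

\subsection{The Size of the Rigid Set}

Equation \ref{crit1} is an open condition on $\alpha$, so the rigid set is closed.

Let $\alpha/\pi$ be irrational. By Chebyshev's theorem \cite[Theorem 440]{HW},
there are infinitely many $r>0$ with $|r\alpha-(j+\frac12)\pi|<3\pi/r$ for some
integer $j$. Fix $\epsilon \in (0,\cot\alpha)$. If such an $r$ is large, it is
admissible for every $\alpha'$ with
$$0<(j+\tfrac12)\pi-r\alpha'<\epsilon/r.$$
These $\alpha'$ fill an interval of length $\epsilon/r^2$ lying within
$O(1/r^2)$ of $\alpha$. So $\alpha$ is not a density point of the rigid set.
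By the Lebesgue density theorem, the rigid set has measure $0$.

For the dimension, write $\alpha=\frac\pi2(1-\xi)$ with $0<\xi<1/2$, and let
$\|\cdot\|$ be the distance to the nearest integer. If $r$ is admissible then
$\frac\pi2\|r\xi\| \leq \frac\pi2-\beta<\cot r\alpha$. Hence
\begin{equation}
\label{dio}
r\|r\xi\|<\frac2\pi\tan\frac{\pi\xi}{2} \leq 2\xi.
\end{equation}
Suppose that the continued fraction of $\xi$ is infinite, with first partial
quotient $2M+4$ and all later ones at most $M$. For $2 \leq r<2M+4$ we have
$\|r\xi\| \geq \xi$. For larger $r$, choose consecutive convergent denominators
with $q_i \leq r<q_{i+1}$. Then
$$r\|r\xi\| \geq q_i\|q_i\xi\|>\frac{q_i}{q_i+q_{i+1}} \geq \frac{1}{M+2}>2\xi.$$
So Equation \ref{dio} fails for all $r \geq 2$, and $\alpha$ is rigid.
These $\alpha$ form a bi-Lipschitz copy of the set of numbers whose partial
quotients are all at most $M$. By Jarn\'\i k's theorem \cite{JAR}, the Hausdorff
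dimension of that set tends to $1$ as $M \to \infty$. This proves Statement 3.

\subsection{Small Polygons}

Suppose $n \leq 16$ and $r$ is admissible for $(n,k)$. With $j$ as in
Equation \ref{adm}, let $l=(2j+1)n-2rk$. Then $0<l<n$, and
Equation \ref{crit2} says that
$$\tan rd\,\tan kd\,\tan(ld/2)<\tan d.$$
Since $rk>n \geq n^2/16$, we have $r+k>n/2$. So $\tan rd\,\tan kd>1$, which
forces $l=1$. The only solution of $2rk+1=(2j+1)n$ with $j \geq 1$ and
$r,k<n/2 \leq 8$ is $(n,k,r)=(11,4,4)$. There the left side of the inequality
exceeds $0.6$ and the right side is less than $0.3$. So no admissible integer
exists for $n \leq 16$. For $(n,k,r)=(17,5,5)$ the two sides are $0.162...$ and
$0.186...$, so $(17,5)$ is flexible.

Finally, fix $k \geq 4$. Choose $x \in (\pi/k,3\pi/2k)$ so close to the right
endpoint that $0<k\tan x\cot kx<1$. This is possible because $3\pi/2k<\pi/2$.
Since $\tan kd/\tan d \to k$ as $n \to \infty$, the integer nearest to $nx/\pi$
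is admissible for all large $n$. This proves Statement 4.

\begin{thebibliography}{99}

\bibitem{AFT} M. Arnold, D. Fuchs, S. Tabachnikov,
{\it A family of integrable transformations of centroaffine polygons:
geometrical aspects\/}, Ann. Inst. Fourier {\bf 74} (2024).

\bibitem{AKZ} O. Asipchuk, M. Kosmakov, P. Zatitskii,
{\it Rigidity in the planar Ulam floating body problem with perimetral density
$\sigma=1/6$\/}, Int. Math. Res. Not. (2026), arXiv:2604.10330.

\bibitem{AUE} H. Auerbach,
{\it Sur un probl\`eme de M. Ulam concernant l'\'equilibre des corps flottants\/},
Studia Math. {\bf 7} (1938) 121--142.

\bibitem{BBT} M. Bialy, G. Bor, S. Tabachnikov,
{\it Self-B\"acklund curves in centroaffine geometry and Lam\'e's equation\/},
Comm. Amer. Math. Soc. {\bf 2} (2022) 232--282.

\bibitem{BMO} J. Bracho, L. Montejano, D. Oliveros,
{\it Carousels, Zindler curves and the floating body problem\/},
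Period. Math. Hungar. {\bf 49} (2004) 9--23.

\bibitem{CC} R. Connelly, B. Csik\'os,
{\it Classification of first-order flexible regular bicycle polygons\/},
Studia Sci. Math. Hungar. {\bf 46} (2009) 37--46.

\bibitem{EK} F. Ehlers, H. Kn\"orrer,
{\it An algebro-geometric interpretation of the B\"acklund transformation for the
Korteweg--de Vries equation\/}, Comment. Math. Helv. {\bf 57} (1982) 1--10.

\bibitem{HW} G. H. Hardy, E. M. Wright,
{\it An Introduction to the Theory of Numbers\/}, 5th ed., Oxford (1979).

\bibitem{JAR} V. Jarn\'\i k,
{\it Zur metrischen Theorie der diophantischen Approximationen\/},
Prace Mat.-Fiz. {\bf 36} (1928--29) 91--106.

\bibitem{JM} R. Johnson, J. Moser,
{\it The rotation number for almost periodic potentials\/},
Comm. Math. Phys. {\bf 84} (1982) 403--438.

\bibitem{MW} W. Magnus, S. Winkler, {\it Hill's Equation\/}, Interscience (1966).

\bibitem{MO} V. A. Marchenko, I. V. Ostrovskii,
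{\it A characterization of the spectrum of Hill's operator\/},
Math. USSR Sbornik {\bf 26} (1975) 493--554.

\bibitem{ULAM} R. D. Mauldin (ed.), {\it The Scottish Book\/}, Birkh\"auser (1981).

\bibitem{RAN} T. Ransford, {\it Potential Theory in the Complex Plane\/},
Cambridge (1995).

\bibitem{SCH} R. E. Schwartz,
{\it Pentagram rigidity for centrally symmetric octagons\/}, arXiv:2111.08358.

\bibitem{TAB1} S. Tabachnikov, {\it Tire track geometry: variations on a theme\/},
Israel J. Math. {\bf 151} (2006) 1--28.

\bibitem{TAB2} S. Tabachnikov,
{\it On centroaffine curves and B\"acklund transformations of the KdV equation\/},
Arnold Math. J. {\bf 4} (2018) 445--458.

\bibitem{TES} G. Teschl,
{\it Jacobi Operators and Completely Integrable Nonlinear Lattices\/},
Amer. Math. Soc. (2000).

\bibitem{WEG} F. Wegner, {\it Floating bodies of equilibrium\/},
Stud. Appl. Math. {\bf 111} (2003) 167--183.

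\end{thebibliography}

\end{document}
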